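\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\V}{\mathcal V}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Rk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Varieties, fine spectra and analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fine spectrum of a variety counts its algebras of each finite order up to isomorphism. Taylor asked in the 1970s whether the fine spectra form a closed subset of the space of integer sequences. We show that they do not; we then show that they form a complete analytic set, so that no Borel condition on a sequence characterises them. Both results rest on a rigidity property: certain counting functions force every finite algebra of the variety to be an extension of a reduced algebra by a set with constants, and determine how many constants there are.
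\end{abstract}

\maketitle

\section{Introduction}
One of the first questions to ask about a variety of algebras $\V$ is how many finite members it has. The coarsest answer is the \emph{spectrum} of $\V$, the set of orders of its finite algebras. By a theorem of Gr\"atzer~\cite{Gr}, the spectra are exactly the sets of positive integers which contain $1$ and are closed under multiplication. In particular, if a set is not a spectrum, then some finite part of it already shows this.

A finer answer is the \emph{fine spectrum} introduced by Taylor~\cite{Ta75}: the function $f_\V$ whose value at $n \geqslant 1$ is the number of isomorphism classes of $n$-element algebras in $\V$. The fine spectra taking only finite values form a subset
\[
\FS \subseteq \N^{\{1,2,3,\dots\}}
\]
of Baire space, and Taylor asked whether this subset is closed (see~\cite{Ta75} and the survey~\cite{Ta79}). That is, if every initial segment of $f$ extends to a fine spectrum, must $f$ be one? As in Gr\"atzer's theorem, there is no bound on the number of operations. Behind this question lies the problem of saying which sequences are fine spectra at all, raised again more recently by Baez~\cite{Ba}.

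Earlier work has mostly drawn structure from a scarcity of finite algebras. Taylor~\cite{Ta75} and Quackenbush~\cite{Qu} studied very small spectra, and McKenzie~\cite{McK} showed that congruences of finite algebras are uniform and permute when only finitely many primes divide the orders in the spectrum. There is an extensive parallel theory in which algebras are counted by their number of generators~\cite{BI,IMV}. We know of no earlier result deciding the closure problem. In this article we prove that:
\begin{enumerate}
\item $\FS$ is not closed (Theorem~\ref{thm:closed}); and
\item $\FS$ is complete analytic, and so is not a Borel set (Theorem~\ref{thm:analytic}).
\end{enumerate}
The second statement rules out any analogue of Gr\"atzer's theorem: no condition built from statements $f(n)=m$ by negation and countable conjunction holds of exactly the fine spectra. It implies the first, for which we give a simpler example separately.

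Our examples are varieties of algebras $X\times Y$, where $X$ is a commutative ring and $Y$ is a set with constants. The constants are indexed by the relative tensor of $X$ with a right module, and we obtain suitable modules from graphs whose edges are coloured by primes. When $X=\prod_{p\in K}\F_p$, there is one constant for each component of the graph left by deleting the edges coloured in $K$. The fine spectrum therefore records these numbers of components.

The difficulty is that an unrelated variety, in another signature, might have the same fine spectrum. We show that any such variety contains the pointed sets, that its finite algebras decompose as ours do, and that it has the same numbers of constants. It therefore carries graphs with the same cycle matroids. Now a sequence of longer and longer cycles has a limit in which the ends of an edge are joined only by going once around an infinite circuit, in the sense of infinite matroid theory~\cite{BD}. A variety cannot do this, since an equation between constants must have a finite derivation. This gives (1). For (2), we arrange that the required derivations can be supplied just when a given countable graph has an infinite clique.

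\section{Varieties from coloured sets}
\subsection{Clones and right modules}
In this section we construct the varieties which serve as examples. Algebras will be non-empty and operations finitary, with nullary operations replaced by constant unary ones. We identify a variety with the class of algebras for its clone $T$, where $T(r)$, for $r\geqslant 1$, is the set of $r$-ary terms modulo the identities of the variety.

A \emph{right $T$-module} $G$ is a family of sets $G(r)$ with associative and unital substitution maps $G(r)\times T(q)^r\to G(q)$, written $(g,s)\mapsto g(s)$. Its \emph{relative tensor} with a $T$-algebra $X$ is the set
\[
G\otimes X=\Bigl(\coprod\nolimits_r G(r)\times X^r\Bigr)\Big/\bigl((g(s),x)\sim(g,s(x))\bigr),
\]
whose elements we write as $[g,x]$. These are the presheaves on the Lawvere theory and the colimits weighted by them; see~\cite[Section~7]{Ga}.

From $G$ we make a new clone $T_G$, with
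\[
T_G(r)=T(r)\times\bigl(\{1,\dots,r\}\sqcup G(r)\bigr).
\]
Its projections are the pairs $(x_i,i)$. Substituting $(s_1,v_1),\dots,(s_r,v_r)$ into $(t,i)$ gives $(t(s),v_i)$, and substituting them into $(t,g)$ gives $(t(s),g(s))$. The clone axioms follow from the module axioms. For empty $G$ this is the product of $T$ with the theory of sets, and the next proof is the usual one for products of varieties, as in~\cite{Ta75}.

\begin{Prop}\label{prop:TG}
Up to isomorphism, the $T_G$-algebras are the sets $X\times Y$, where $X$ is a $T$-algebra and $Y$ is a non-empty set with a map $\gamma\colon G\otimes X\to Y$, under the operations
\[
(t,i)(x,y)=(t(x),y_i),\qquad (t,g)(x,y)=(t(x),\gamma[g,x])
\]
for $x\in X^r$ and $y\in Y^r$. The isomorphisms between them are the maps $\alpha\times\beta$ with $\alpha$ an isomorphism of $T$-algebras and $\beta$ a bijection satisfying $\beta\gamma=\gamma'(G\otimes\alpha)$.
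\end{Prop}
\begin{proof}
Write $*$ for the binary operation $(x_1,2)$. For $w,w'\in T_G(r)$, the element $w*w'$ has the first component of $w$ and the second of $w'$. Thus $*$ is a rectangular band operation, and any $T_G$-algebra may be written as $X\times Y$ with $(x,y)*(x',y')=(x,y')$. If $w$ and $w'$ have the same first component, then $w*w'=w'$, so their values have the same $X$-coordinate. Likewise, if they have the same second component, their values have the same $Y$-coordinate.

Apply this to $w(x_1,\dots,x_r)$ and $w(x_1*x_1',\dots,x_r*x_r')$, and to $(t,i)$ and $(x_i,i)$. We find that the $X$-coordinate of $(t,v)$ is an operation on $X$ depending only on $t$, that the $Y$-coordinate of $(t,i)$ is $y_i$, and that the $Y$-coordinate of $(t,g)$ is a map $\gamma_g\colon X^r\to Y$. Operations of this form respect projections and substitution just when $X$ is a $T$-algebra and $\gamma_{g(s)}(x)=\gamma_g(s(x))$. Finally, an isomorphism preserves $*$, and so is a product of two bijections.
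\end{proof}

To count these algebras we use the following notation. If a group $\Gamma$ acts on a finite non-empty set $C$, then $P(C,\Gamma;n)$ is the number of orbits of $\Gamma$ on the partitions of $C$ into at most $n$ blocks. This is also the number of maps from $C$ to an $n$-element set, up to $\Gamma$ and permutations of the codomain. It increases strictly with $n$ until $n=|C|$, and is constant thereafter. For the trivial action on $c$ points we write $P(c;n)$, whose eventual value is the Bell number $b(c)$.

\subsection{A set of primes}
Given a set $\Pi$ of primes, we call a positive integer a \emph{$\Pi$-number} if all its prime factors lie in $\Pi$, and \emph{plain} if none does. The next result is a diagonal form of a classical fact about power sums~\cite{Po}, whose relevance to spectra is due to McKenzie~\cite{McK}.

\begin{Prop}\label{prop:primes}
There is an infinite set $\Pi$ of primes, omitting $2$, $3$ and infinitely many others, with the following property: if $a_1,\dots,a_m$ are positive integers and $\sigma_r=\sum_i a_i^r$ is a $\Pi$-number for all $r\geqslant1$, then $a_1=\dots=a_m$.
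\end{Prop}
\begin{proof}
We first show that, if the $a_i$ are not all equal, then infinitely many primes divide some $\sigma_r$. We may suppose that the $a_i$ have no common factor. Suppose the primes in question form a finite set $F$, and choose $e$ with $2^e>m$. Let $r\geqslant e$ be divisible by $p^{e-1}(p-1)$ for each $p\in F$. Then $\sigma_r$ is congruent modulo $p^e$ to the number of $a_i$ prime to $p$, which lies between $1$ and $m$. So $p^e\nmid\sigma_r$, and $\sigma_r\leqslant\prod_{p\in F}p^e$. This is false for large $r$.

Now enumerate the non-constant tuples, choose primes $3<q_1<p_1<q_2<p_2<\cdots$ with $q_j$ dividing a power sum of the $j$th tuple, and put $\Pi=\{p_1,p_2,\dots\}$.
\end{proof}

We fix such a set $\Pi$ from now on, and also call its elements \emph{colours}. For finite $K\subseteq\Pi$ we write $m_K=\prod_{p\in K}p$.

\subsection{Coloured sets}
A \emph{coloured set} is a non-empty set $W$ with an equivalence relation $\sim_p$ for each $p\in\Pi$. A \emph{box} is a product $S=\prod_{p\in K}S_p$ of finite non-empty sets over a finite set $K\subseteq\Pi$, its \emph{support}; we put $\Aut S=\prod_{p\in K}\Sym(S_p)$. To a $\Pi$-number $M=\prod_{p\in K}p^{e_p}$, with all $e_p\geqslant1$, we associate the box $S(M)$ with $|S_p|=e_p$.

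A map $u\colon S\to W$ is \emph{compatible} if $u(a)\sim_p u(a')$ whenever $a$ and $a'$ differ only in coordinate $p$. For $p\notin K$, two compatible maps $u,u'$ are \emph{$p$-adjacent} if $u(a)\sim_p u'(a)$ for all $a$. The adjacencies generate an equivalence relation, \emph{homotopy}, and $\Aut S$ acts on the set $[S,W]$ of homotopy classes. Note that $[S(m_K),W]$ is the quotient of $W$ by the join of the $\sim_p$ with $p\notin K$.

\begin{Prop}\label{prop:realise}
If $W$ is a coloured set for which every $[S,W]$ is finite, then
\begin{equation}\label{eq:fW}
f_W(n)=\sum_{M}P\bigl([S(M),W],\Aut S(M);\,n/M\bigr)
\end{equation}
is a fine spectrum, where the sum is over the $\Pi$-numbers $M$ dividing $n$.
\end{Prop}
\begin{proof}
Let $R=\prod_{p\in\Pi}\F_p$, with primitive idempotents $\varepsilon_p$, and let $T$ be the clone of commutative unital $R$-algebras satisfying $\varepsilon_p(x^p-x)=0$ for all $p\in\Pi$. A $T$-algebra of order $n$ is an algebra over $R/nR$, which is the product of the $\F_p$ with $p\in\Pi$ dividing $n$. Hence the finite $T$-algebras are the rings $X=\prod_{p\in K}\F_p^{S_p}$, one for each box $S=S(M)$. Such a ring has order $M$ and automorphism group $\Aut S$.

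Let $G(r)$ be the set of maps $R^r=\prod_{p\in\Pi}\F_p^r\to W$ which depend on only finitely many factors and are compatible in the above sense. Terms act on $R$ factorwise, so $G$ is a right $T$-module. By Proposition~\ref{prop:TG}, it suffices to give an equivariant bijection $G\otimes X\to[S,W]$.

An element of $X^r$ is a family $\sigma=(\sigma_p\colon S_p\to\F_p^r)_{p\in K}$. Given also $g\in G(r)$ and $\xi\in\prod_{p\notin K}\F_p^r$, we have a compatible map
\[
u_{g,\sigma,\xi}\colon S\to W,\qquad a\mapsto g\bigl((\sigma_pa_p)_{p\in K},\xi\bigr).
\]
Its homotopy class is independent of $\xi$, since the finitely many relevant coordinates of $\xi$ can be changed one at a time. As $u_{g(s),\sigma,\xi}=u_{g,s(\sigma),s(\xi)}$, we obtain an equivariant map $\Phi\colon G\otimes X\to[S,W]$.

Fix $q$ and injections $\iota_p\colon S_p\to\F_p^q$ with retractions $\rho_p$, for $p\in K$; the latter give a map $\rho\colon R^q\to S$. For compatible $u\colon S\to W$, put $\langle u\rangle=[u\rho,\iota]$. Then $\Phi\langle u\rangle$ is the class of $u$, so $\Phi$ is onto. Given $g,\sigma,\xi$ as above, polynomial interpolation provides $s\in T(q)^r$ which acts on $\F_p^q$ as $\sigma_p\rho_p$ for $p\in K$, and as the constant $\xi_p$ for $p\notin K$. Then $s(\iota)=\sigma$ and $g(s)=u_{g,\sigma,\xi}\,\rho$, whence
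\[
[g,\sigma]=\langle u_{g,\sigma,\xi}\rangle\qquad\text{for every }\xi.
\]
So $\Phi$ is injective provided that $\langle u\rangle=\langle u'\rangle$ whenever $u,u'$ are $p$-adjacent. For this, let $g\in G(q)$ equal $u\rho$ where the $p$th factor is zero and $u'\rho$ elsewhere. The last display gives $\langle u\rangle=[g,\iota]=\langle u'\rangle$.
\end{proof}

We call an equivalence relation an \emph{edge} if it has exactly one non-singleton class and this class has two elements, its \emph{ends}. Edges contribute to $[S,W]$ in a very simple way.

\begin{Prop}\label{prop:edge}
Suppose that $\sim_p$ is an edge of $W$ whose ends are related by no other colour. A compatible map $u\colon S\to W$ which depends on coordinate $p$ depends on no other coordinate, and is alone in its homotopy class.
\end{Prop}
\begin{proof}
Write elements of $S$ as $(a,z)$ with $a\in S_p$. Suppose $u(a,z)\neq u(a',z)$, so that these are the two ends, and let $z'$ differ from $z$ in one coordinate $q$. Then $u(a,z')\sim_q u(a,z)$ and $u(a',z')\sim_q u(a',z)$. Since the ends are not $q$-related, $u(a,z')$ and $u(a',z')$ are distinct. They are therefore the two ends, and in the same order. Thus, if $u(-,z)$ is non-constant, then $u(-,z')=u(-,z)$, and the first assertion follows. For the second, apply the first to the compatible map $S\times\{0,1\}\to W$ defined by a pair of adjacent maps.
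\end{proof}

\section{Varieties containing the pointed sets}\label{sec:structure}
\subsection{Detecting the pointed sets}
We now turn to the converse problem of recovering structure from a fine spectrum. We begin by showing that five of its values can force the presence of the pointed sets. Write $\hom(F,X)$ for the number of homomorphisms from $F$ to $X$, and $F\to X$ when there is one. We use Lov\'asz's theorem~\cite{Lo} that finite algebras $X,Y\in\V$ are isomorphic if $\hom(F,X)=\hom(F,Y)$ for all finite $F\in\V$. In particular, $X^2\cong Y^2$ implies $X\cong Y$.

\begin{Prop}\label{prop:pointed}
If $f_\V(n)=2$ for $n=2,3,4,6,9$, then $\V$ contains an algebra $B=\{0,1\}$ on which every term acts as a projection or as the constant $0$, and some term acts as the constant.
\end{Prop}
\begin{proof}
Let $n\in\{2,3\}$. The squares of the two algebras of order $n$ are the two algebras of order $n^2$, so we may name the former $A_n,B_n$ in such a way that $A_n\times B_n\cong A_n^2$. Then $\hom(F,A_n)$ is always either $0$ or $\hom(F,B_n)$. Taking $F=A_n$ gives $A_n\to B_n$. If also $B_n\to A_n$, the two numbers would always agree; so $B_n\not\to A_n$. A homomorphism from $A_2$ to $B_2$ is not bijective, so $B_2$ has a one-element subalgebra. On the other hand $A_2$ has none, since $B_2\not\to A_2$.

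Now $B_3$ maps to $B_2\times B_3$, but to neither $B_2\times A_3$ nor $A_2\times A_3$. As $f_\V(6)=2$, the last two are isomorphic. Since $A_3\to B_2\times A_3$, we obtain a homomorphism $\pi\colon A_3\to A_2$, necessarily onto. The algebra
\[
E=\{(x,y,z)\in A_3^3:\pi x=\pi y=\pi z\}
\]
has order $8+1$, and $B_3\not\to E$, so $E\cong A_3^2$. There is therefore a homomorphism $\pi'\colon A_3^2\to A_2$ with a one-element fibre. The image $J$ of $(\pi\times\pi,\pi')\colon A_3^2\to A_2^3$ has at least four elements, and its last coordinate takes some value exactly once. Identifying the set $A_2$ with $\F_2$, we conclude that the subalgebra $J$ is not an affine subspace. So $x+y+z$ is not a term operation of $A_2$.

The kernel of $A_2^2\cong A_2\times B_2\to B_2$ has two classes of size two, and is not the kernel of a projection to $A_2$. It is therefore the kernel of $(x,y)\mapsto x+y$. It follows that every term operation of $A_2$ is affine, and that $B_2$ is isomorphic to the algebra $B$ on $\F_2$ given by the linear parts. If a linear part involved two or more variables, identifying variables would give a term operation $x+y+\epsilon$ or $x+y+z+\epsilon$ of $A_2$, and each of these generates $x+y+z$. So each term acts on $B$ as a projection or as $0$. If none acted as $0$, the term operations of $A_2$ would be the $x_i$ and $x_i+1$, and $\V$ would contain all three four-element sets with an involution.
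\end{proof}

\subsection{Reduced algebras}
For the rest of this section, suppose that $\V$ contains such an algebra $B$, that $f_\V$ takes finite values, and that
\begin{equation}\label{eq:bounded}
\text{for all $n,L\geqslant1$, the sequence $f_\V(n+Lj)$ does not tend to infinity with $j$.}
\end{equation}
We call a term \emph{null} if it is constant on $B$, and say it is \emph{led by $x_i$} if it acts on $B$ as the $i$th projection. The same rules make any set $\{0,\dots,m\}$ into an algebra, which lies in $\V$ because it embeds in a power of $B$.

Let $E\in\V$. A \emph{translation} of $E$ is a map $t(-,a)$, where $t(x,y_1,\dots,y_r)$ is led by $x$ and $a\in E^r$. The translations form a monoid, and the \emph{orbit} of an element is the set of its images under them. Define a relation $\Theta_E$ on $E$ by
\[
e\mathrel{\Theta_E}e'\iff t(e,a)=t(e',a)\text{ for all $t(x,y_1,\dots,y_r)$ not led by $x$ and all $a\in E^r$.}
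\]
This is a congruence, since if $t(x,y)$ is not led by $x$, then neither is $t(s(x,z),y)$. We call $E$ \emph{reduced} if $\Theta_E$ is equality. A surjection $E\to E'$ carries $\Theta_E$ into $\Theta_{E'}$, so subdirect products of reduced algebras are reduced.

\begin{Prop}\label{prop:orbits}
If $E\in\V$ is finite, then each orbit meets each $\Theta_E$-class exactly once.
\end{Prop}
\begin{proof}
Let $U$ be an orbit and $D=E/\Theta_E$. For $k,l\geqslant0$, consider the subalgebra
\[
E\times\{0\}\ \cup\ U\times\{1,\dots,k\}\ \cup\ E\times\{k+1,\dots,k+l\}
\]
of $E\times\{0,\dots,k+l\}$. Identify $(e,i)$ with $(e',i)$ when $i>k$ and $e\mathrel{\Theta_E}e'$. This is a congruence: changing the leading argument of a term in this way changes its value in the same way, and changing any other argument has no effect. The quotient $E_{k,l}\in\V$ consists of one copy of $E$, $k$ copies of $U$ and $l$ copies of $D$.

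We note two properties of $E_{k,l}$. First, its translations preserve each copy, and act on all of them as the translations of $E$ do. Second, its $\Theta$-classes are the fibres of the evident map to $D$. Indeed, elements of one fibre are interchangeable in any non-leading argument, while elements of different fibres are distinguished as in $E$, using parameters and values in $E\times\{0\}$.

Suppose that $U\to D$ is not bijective. Fix $j$, and consider the $j+1$ algebras $E_{k,l}$ with $k=(j-i)|D|$ and $l=i|U|$, for $0\leqslant i\leqslant j$. All have order $|E|+j|U||D|$.

If $U\to D$ is not onto, the smallest $\Theta$-class of $E_{k,l}$ has between $l+1$ and $l+|E|$ elements. So at most $|E|$ of these algebras lie in any one isomorphism class. If $U\to D$ is onto, then $|U|>|D|$, and every copy of $U$ or $D$ is connected in the undirected graph which joins elements to their translates. The number of components of this graph is then $k+l$ plus a constant, and it determines $i$. In either case $f_\V(|E|+j|U||D|)\geqslant(j+1)/|E|$, contrary to~\eqref{eq:bounded}.
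\end{proof}

\subsection{Constants}
The null terms form a right module over the clone of $\V$. For $D\in\V$, we define the set $C(D)$ of \emph{constants over $D$} to be the quotient of its relative tensor with $D$ by the further relations
\begin{equation}\label{eq:const}
[t(s_1,\dots,s_r),d]=[s_i,d]\qquad\text{for $t$ led by $x_i$ and $s_i$ null.}
\end{equation}
It is non-empty and functorial in $D$. If $\varphi\colon D\to D'$ is onto, then so is $C(\varphi)$, and
\begin{equation}\label{eq:kernel}
\text{$\ker C(\varphi)$ is generated by the pairs $([t,d],[t,d'])$ with $\varphi d=\varphi d'$,}
\end{equation}
because every defining relation of $C(D')$ lifts to one of $C(D)$.

\begin{Prop}\label{prop:formula}
The set $C(D)$ is finite for each finite reduced $D\in\V$, and
\[
f_\V(n)=\sum_D P\bigl(C(D),\Aut D;\,n/|D|\bigr),
\]
where $D$ runs over the isomorphism classes of reduced algebras of order dividing $n$.
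\end{Prop}
\begin{proof}
Let $E\in\V$ be finite and $D=E/\Theta_E$. By Proposition~\ref{prop:orbits}, all orbits of $E$ have $|D|$ elements. Since an orbit contains the orbit of each of its elements, they partition $E$. Writing $Y$ for the set of orbits, we obtain a bijection $E\cong D\times Y$, under which
\begin{equation}\label{eq:form}
t(d,y)=\begin{cases}(t(d),y_i)&\text{if $t$ is led by $x_i$,}\\(t(d),\gamma_t(d))&\text{if $t$ is null,}\end{cases}
\end{equation}
for certain maps $\gamma_t\colon D^r\to Y$. Each orbit of $D$ is the whole of $D$, and by Proposition~\ref{prop:orbits} this is equivalent to $D$ being reduced.

Conversely, let $D$ be finite and reduced, and $Y$ finite and non-empty. Operations of the form~\eqref{eq:form} respect substitution into null terms just when $\gamma_{t(s)}(d)=\gamma_t(s(d))$, and into the other terms just when the $\gamma_t$ respect~\eqref{eq:const}. So the algebras of this form in $\V$ correspond to maps $\gamma\colon C(D)\to Y$. In such an algebra the orbits are the sets $D\times\{y\}$. The kernel of the projection to $D$ is contained in $\Theta$, and so equals $\Theta$ by Proposition~\ref{prop:orbits}.

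Isomorphisms preserve orbits and $\Theta$. They are therefore the maps $\alpha\times\beta$ with $\alpha$ an isomorphism, $\beta$ a bijection and $\beta\gamma=\gamma'C(\alpha)$. Taking $|Y|=2$ and using $f_\V(2|D|)<\infty$ shows that $C(D)$ is finite, and the formula follows.
\end{proof}

\section{Counting the constants}
\subsection{Rank functions}\label{sec:rank}
We next show that the formula of Proposition~\ref{prop:formula} can in part be solved for its summands. Let $c$ be a function from the finite subsets of $\Pi$ to the positive integers, and call a colour $p$ \emph{thin} if $c(K\cup\{p\})\leqslant c(K)+1$ for all $K$. We say that a sequence $f$ \emph{has rank function $c$} if:
\begin{enumerate}[(i)]
\item $f(n)=\sum_{M\mid n}h_M(n/M)$, where each $h_M$ is a bounded non-decreasing $\N$-valued function, which is zero unless $M$ is a $\Pi$-number;
\item $h_{m_K}(n)=P(c(K);n)$ for every finite $K\subseteq\Pi$;
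\item $c(K)=2$ whenever $K$ contains no thin colour.
\end{enumerate}
We write $h_M(\infty)$ for the eventual value of $h_M$. Throughout this section, $\V$ is a variety whose fine spectrum $f$ has rank function $c$.

\begin{Prop}\label{prop:orders}
The variety $\V$ satisfies the hypotheses of Section~\ref{sec:structure}, and the order of every finite reduced algebra in $\V$ is a $\Pi$-number.
\end{Prop}
\begin{proof}
For plain $n\geqslant2$ we have $f(n)=P(2;n)=2$, so Proposition~\ref{prop:pointed} applies. By (i),
\begin{equation}\label{eq:plain}
f(nk)\leqslant\sum_{M\mid n}h_M(\infty)\qquad\text{for all $n$ and all plain $k$.}
\end{equation}
Given $L$, choose a prime $q\notin\Pi$ not dividing $L$. Infinitely many powers $k$ of $q$ satisfy $nk\equiv n\pmod L$, and so~\eqref{eq:bounded} holds.

By Proposition~\ref{prop:formula}, $f(n)=\sum_{M\mid n}h'_M(n/M)$, where $h'_M$ is the sum of the functions $P(C(D),\Aut D;-)$ over the finitely many reduced $D$ of order $M$. Fix $n$. Suppose that $q_1,\dots,q_r\notin\Pi$ are distinct primes not dividing $n$, and that for each $i$ there is a reduced algebra of order $M_iq_i$ with $M_i\mid n$. Then $f(nq_1\cdots q_r)\geqslant r$, so $r$ is bounded by~\eqref{eq:plain}. Hence, for all large primes $q\notin\Pi$,
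\[
\sum_{M\mid n}h'_M(\infty)=f(nq)=\sum_{M\mid n}h_M(\infty).
\]
By induction $h'_M(\infty)=h_M(\infty)$ for all $M$. So $h'_M=0$ unless $M$ is a $\Pi$-number.
\end{proof}

In order to count constants rather than orbits, we must control automorphisms. We do so by the passage from orders to uniform congruences used in~\cite{McK}.

\begin{Prop}\label{prop:aut}
Every automorphism of a finite product of reduced algebras of $\V$ with distinct prime orders is a product of automorphisms of the factors.
\end{Prop}
\begin{proof}
Let $\theta$ be a congruence on a finite reduced algebra, with classes of sizes $a_i$. The $r$-tuples lying within a single class form a subdirect power, hence a reduced algebra, of order $\sum_ia_i^r$. By Propositions~\ref{prop:orders} and~\ref{prop:primes}, the $a_i$ are equal; we say that $\theta$ is \emph{uniform}.

It suffices to prove that, if $D,D',D''$ are finite and reduced with $|D|$ prime to $|D''|$, then any surjective homomorphism $\psi\colon D'\times D''\to D$ is independent of its second argument. For $u\in D'$, put $I_u=\psi(\{u\}\times D'')$. The kernel of $(u,v)\mapsto(u,\psi(u,v))$ is uniform, so the $I_u$ have a common size $w$ dividing $|D''|$. The algebra $\{(u,u',d):d\in I_u\cap I_{u'}\}$ is a subdirect product of $D'$, $D'$ and $D$, so the kernel of its projection to $(u,u')$ is also uniform. Thus every non-empty $I_u\cap I_{u'}$ has $w$ elements. The distinct $I_u$ therefore partition $D$, so that $w$ divides $|D|$, and $w=1$.
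\end{proof}

\subsection{Constants over products}
Given algebras $D_p\in\V$ for $p$ in a set $K\subseteq\Pi$, possibly infinite, we write $D_J=\prod_{p\in J}D_p$ and $C_J=C(D_J)$ for $J\subseteq K$. A \emph{$J$-pair} in $C_K$ is a pair $([t,d],[t,d'])$ in which $d,d'\in D_K^r$ have the same image in $D_J^r$. By~\eqref{eq:kernel},
\begin{equation}\label{eq:pairs}
\text{$C_K\to C_J$ is onto, with kernel generated by the $J$-pairs.}
\end{equation}
Write $\approx_p$ for the kernel of $C_K\to C_{K\setminus\{p\}}$; these relations are preserved by the maps $C_K\to C_J$. If $K$ is finite, we may pass from $d$ to $d'$ one colour at a time, and so
\begin{equation}\label{eq:join}
\text{the kernel of $C_K\to C_J$ is the join of the $\approx_p$ with $p\in K\setminus J$.}
\end{equation}

\begin{Prop}\label{prop:rigid}
For each $p\in\Pi$, there is up to isomorphism a unique reduced algebra $D_p\in\V$ of order $p$. For these algebras, $|C_K|=c(K)$ for every finite $K\subseteq\Pi$.
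\end{Prop}
\begin{proof}
We prove by induction on $|K|$ that there is a unique reduced algebra of order $m_K$, that it has $c(K)$ constants, and that its automorphisms fix every partition of the constants. In the notation of the proof of Proposition~\ref{prop:orders}, these assertions imply $h'_{m_K}=h_{m_K}$.

Assume them for the proper subsets of $K$, and write $k=c(K)$. For plain $n$, the $\Pi$-numbers dividing $m_Kn$ are the $m_J$ with $J\subseteq K$. Comparing the two expressions for $f(m_Kn)$ thus gives
\begin{equation}\label{eq:h}
h'_{m_K}(n)=P(k;n)\qquad\text{for all plain $n$.}
\end{equation}
The case $n=1$ says that there is exactly one reduced algebra of order $m_K$. As products of reduced algebras are reduced, it is $D_K$. Let $\Gamma=\Aut D_K$. Taking $n$ large, we find that $\Gamma$ has $b(k)$ orbits on the partitions of $C_K$. So $|C_K|\geqslant k$, and if equality holds then $\Gamma$ fixes every partition. It remains to show $|C_K|\leqslant k$. If $k\leqslant3$, then $k$ is plain, and~\eqref{eq:h} with $n=k$ shows that no partition of $C_K$ has more than $k$ blocks.

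Suppose then that $k\geqslant4$ and $|C_K|>k$. The action of $\Gamma$ on $C_K$ is non-trivial, since $b(|C_K|)>b(k)$. It fixes the partitions pulled back from $C_K/\Gamma$, and also the discrete partition, which is not among them. Hence $b(|C_K/\Gamma|)<b(k)$, that is, $|C_K/\Gamma|\leqslant k-1$.

By (iii), $K$ contains a thin colour. For any thin $p\in K$, the set $C_{K\setminus\{p\}}$ has at least $k-1\geqslant3$ elements. The group $\Aut D_{K\setminus\{p\}}$ fixes all its partitions, and so acts trivially on it. By Proposition~\ref{prop:aut}, the surjection $C_K\to C_{K\setminus\{p\}}$ therefore factors through $C_K/\Gamma$. So $\Gamma$ has exactly $k-1$ orbits on $C_K$, and $\approx_p$ is the orbit relation for every thin $p\in K$. Let $J$ consist of the other colours in $K$. Then~\eqref{eq:join} gives $|C_J|=k-1\geqslant3$, whereas $|C_J|=c(J)=2$ by induction and (iii). This contradiction completes the proof.
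\end{proof}

\section{A limit which is not a fine spectrum}
\subsection{Long cycles}
We can now answer Taylor's question. For a finite set $L\subseteq\Pi$ with $|L|\geqslant3$, let $Z_L$ be the coloured set consisting of an isolated point and a cycle with one edge of each colour in $L$. For $p\notin L$, the relation $\sim_p$ is equality.

Let $S$ be a box with support $K\subseteq L$. By Proposition~\ref{prop:edge}, a non-constant compatible map $S\to Z_L$ is given by a surjection from some $S_p$ to the ends of the edge $p$, and is alone in its homotopy class. The constant maps fall into
\begin{equation}\label{eq:circuit}
c(K)=\max(2,|K|+1)
\end{equation}
classes, one for each component left on deleting the edges in $K$. So the $\Aut S$-set $[S,Z_L]$ is independent of $L\supseteq K$ up to isomorphism. By~\eqref{eq:fW}, the value $f_{Z_L}(n)$ is then the same for all $L$ containing the colours which divide $n$; call it $f_\infty(n)$. The sequence $f_\infty$ has rank function~\eqref{eq:circuit}, every colour being thin.

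\begin{Thm}\label{thm:closed}
The sequence $f_\infty$ is a limit of fine spectra, but is not the fine spectrum of any variety. Thus $\FS$ is not closed.
\end{Thm}
\begin{proof}
The $f_{Z_L}$ are fine spectra by Proposition~\ref{prop:realise}, and converge to $f_\infty$. Suppose that $f_\infty=f_\V$, and take the $D_p$ given by Proposition~\ref{prop:rigid}.

Let $K\subseteq\Pi$ be finite with $|K|\geqslant2$. Then $C_K$ has $|K|+1$ elements, and $\approx_p$ is an edge for each $p\in K$. By~\eqref{eq:join}, any $|K|-1$ of these edges leave two components, and so form a forest. All $|K|$ of them still leave two components, and so they form a cycle.

Fix distinct colours $p,q$. As $\approx_p$ is non-trivial on $C_{\{p,q\}}$, this set contains a $\{q\}$-pair of distinct elements. Lift it to a $(\Pi\setminus\{p\})$-pair $(z,z')$ in $C_\Pi$. For each finite $K\supseteq\{p,q\}$, the images of $z$ and $z'$ in $C_K$ are distinct and $\approx_p$-related, and so are the ends of the edge $p$. They are thus at distance $|K|-1$ in the forest $F_K$ formed by the other edges.

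On the other hand, $z$ and $z'$ have the same image in $C_\emptyset$. The map $C_{\{p\}}\to C_\emptyset$ is a surjection between two-element sets, so they have the same image in $C_{\{p\}}$. By~\eqref{eq:pairs}, they are joined by a chain of $\{p\}$-pairs, of some finite length $\ell$.

We claim that any $\{p\}$-pair $([t,d],[t,d'])$ in $C_K$ is at distance at most one in $F_K$. Order $K\setminus\{p\}$ in any way, and change $d$ into $d'$ one colour at a time in that order. This gives a walk in $F_K$ which uses each edge at most once, and which is therefore the unique path between its endpoints. The edges of this path thus occur in the chosen order. They equally occur in the reverse order, so there is at most one of them.

It follows that $|K|-1\leqslant\ell$ for every finite $K\supseteq\{p,q\}$, which is impossible.
\end{proof}

\begin{Rk}
The approximating varieties may be taken to be locally finite, with finitely many operations. Carry out the construction of Proposition~\ref{prop:realise} for $Z_L$ with $L$ in place of $\Pi$. This does not alter the value at $n$ when $L$ contains the colours dividing $n$. The ring $R$ and all the sets $T(r)$ and $G(r)$ are now finite, and $G$ is generated by the constant maps and one map for each edge. So $T_G$ is generated by $*$ and finitely many operations $(t,1)$ and $(x_1,g)$.
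\end{Rk}

\section{The complexity of the set of fine spectra}
\subsection{Coloured sets of words}
In this last section we reduce the existence of an infinite clique in a graph $H$ on $\N$ to membership in $\FS$. By a \emph{word} we mean a finite or infinite binary word, with positions numbered from $0$; the empty word is $\epsilon$. A word is a \emph{clique} if the positions of its $1$s are pairwise adjacent in $H$.

Let $W_\infty$ consist of all words and an extra point $\star$. We make it a coloured set by identifying $\Pi$, independently of $H$, with the following list. Each colour has a \emph{level}, and we give its non-singleton classes.
\begin{enumerate}[(a)]
\item For each finite word $s$ and each pair of distinct words $v,w$ of length at most $2$, a \emph{marker} of level $|s|$, with the class $\{sv,sw\}$.
\item For each $n$, a \emph{fork} of level $n$, with the classes $\{s,s0,s1\}$ for $|s|=n$.
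\item For each $n$, a \emph{cone} of level $n$, with a class for each $s$ of length $n$, consisting of the words which begin with $s1$.
\item For each $n$, a \emph{flip} of level $n$, whose classes are the pairs of cliques of equal length which differ exactly in position $n$.
\item The \emph{root}, of level $0$, with the class $\{\epsilon,0^\infty\}$.
\end{enumerate}
Let $K_N$ be the finite set of colours of level less than $N$. Let $\tau_N$ truncate words to their first $N$ letters, fixing shorter words and $\star$.

For $N\geqslant3$, let $W_N$ be the finite set $\tau_NW_\infty$, coloured by the images of the above relations. Thus the colours outside $K_N$ are trivial on $W_N$; the root has ends $\epsilon$ and $0^N$; a marker of level $N-1$ is trivial or is an edge inside a class of the fork of that level; and every other relation is the restriction of the one on $W_\infty$. For an infinite clique $Q\subseteq\N$ of $H$, let $W^Q$ be the coloured subset of $W_\infty$ consisting of $\star$, the finite words, and the infinite words whose $1$s occupy a finite subset of $Q$.

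\begin{Prop}\label{prop:trunc}
Let $N\geqslant3$, and let $W$ be $W^Q$, or $W_{N'}$ for some finite $N'\geqslant N$. If the box $S$ has support $K\subseteq K_{N-1}$, then $\tau_N$ induces an equivariant bijection $[S,W]\to[S,W_N]$.
\end{Prop}
\begin{proof}
The map $\tau_N\colon W\to W_N$ preserves every colour, and so induces an equivariant map. Proposition~\ref{prop:edge} applies to the root in both $W$ and $W_N$. Hence the maps which depend on a root coordinate of $S$ are alone in their classes, and correspond bijectively. We consider only the remaining maps.

We first show that any such $u\colon S\to W$ is homotopic in $W$ to $\tau_Nu$. For $n\geqslant N$, the map $\tau_n\colon W\to W$ preserves all colours in $K$ other than the root. So $\tau_nu$ is compatible, and it is adjacent to $\tau_{n+1}u$ by the fork of level $n$. This suffices if no value of $u$ is an infinite word.

Otherwise $W=W^Q$. Choose $m\in Q$ exceeding $N$, the lengths of the finite words among the values of $u$, and the positions of all $1$s in its values. Define $u'$ by changing position $m$ to $1$ in each infinite value of $u$. The new words are cliques, and the change preserves the cones and flips of lower level, so $u'$ is compatible. It is adjacent to $u$ by the flip of level $m$, and to $\tau_{m+1}u'$ by the cone of level $m$. This last map has no infinite values, and so is homotopic to $\tau_Nu'=\tau_Nu$.

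The inclusion $W_N\subseteq W$ preserves all colours except possibly the root and the markers of level $N-1$. So each compatible $v\colon S\to W_N$ under consideration is also compatible as a map to $W$, and $\tau_Nv=v$. It remains to show that distinct maps $v,v'$ which are $p$-adjacent in $W_N$ are homotopic in $W$. This is clear if the inclusion preserves $p$. If $p$ is a marker of level $N-1$, then $v,v'$ are also adjacent by the fork of that level, which is not in $K$. If $p$ is the root, then by Proposition~\ref{prop:edge} they are the constant maps $\epsilon$ and $0^N$. In $W$, the first is adjacent to the other end of the root, and this is homotopic to its truncation $0^N$.
\end{proof}

It follows that $f_{W_N}(n)$ is the same for all $N\geqslant3$ such that $K_{N-1}$ contains the colours dividing $n$; call it $f_H(n)$. The map $H\mapsto f_H$ is continuous, since $W_N$ depends only on the restriction of $H$ to $\{0,\dots,N-1\}$.

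The sequence $f_H$ satisfies (i) and (ii) of Section~\ref{sec:rank}, where $c(K)$ is the number of classes of $\bigvee_{p\notin K}{\sim_p}$ on $W_N$ for large $N$. Any $N\geqslant3$ with $K\subseteq K_N$ gives the same number, because the kernel of $W_{N'}\to W_N$ is the join of the colours outside $K_N$. The markers are thin, and they connect all the words of $W_N$, so (iii) also holds. Thus $f_H$ has rank function $c$.

\subsection{Recovering a clique}
The markers allow us to recover $W_N$ from $c$, by means of Whitney's theorem~\cite{Wh}; see also~\cite[Section~5.3]{Ox}. This concerns two finite loopless multigraphs without isolated vertices which have the same edge set and the same cycle matroid. It says that if one of them is $3$-connected, then some bijection between their vertex sets preserves the ends of every edge.

\begin{Prop}\label{prop:clique}
The sequence $f_H$ is a fine spectrum if and only if $H$ has an infinite clique.
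\end{Prop}
\begin{proof}
If $Q$ is an infinite clique, then $f_H=f_{W^Q}$ is a fine spectrum by Propositions~\ref{prop:trunc} and~\ref{prop:realise}. Conversely, suppose that $f_H=f_\V$. Take the $D_p$ given by Proposition~\ref{prop:rigid}, and write $C^N=C_{K_N}$ for $N\geqslant3$. By~\eqref{eq:join}, we have
\begin{equation}\label{eq:same}
\Bigl|C^N\Big/\bigvee_{p\in A}{\approx_p}\Bigr|=c(K_N\setminus A)=\Bigl|W_N\Big/\bigvee_{p\in A}{\sim_p}\Bigr|\qquad\text{for all }A\subseteq K_N.
\end{equation}

We first identify $C^N$ with $W_N$. By~\eqref{eq:same}, these sets have the same size, and $\approx_p$ is trivial, or an edge, just when $\sim_p$ is. Moreover the non-trivial markers make them into multigraphs with the same cycle matroid. In $W_N$ the point $\star$ is isolated and the words span a $3$-connected graph. Indeed, for $|s|\leqslant N-2$ the seven words $sv$ with $|v|\leqslant2$ are pairwise adjacent; these sets cover the words; and the sets for $s0$ and $s1$ each share three words with that for $s$. Whitney's theorem, applied after removing isolated vertices, now gives a bijection $\beta_N\colon C^N\to W_N$ preserving the ends of every marker. It is unique, since distinct vertices have distinct sets of incident edges.

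The kernel of $C^{N+1}\to C^N$ contains the join of the markers of level $N$, which corresponds under $\beta_{N+1}$ to the kernel of $\tau_N$. As $|C^N|=|W_N|$, it equals this join. So $\beta_{N+1}$ induces a bijection $C^N\to W_N$. This preserves the ends of the markers, and is therefore $\beta_N$. We may thus identify the inverse sequences $(C^N)$ and $(W_N)$, and obtain a map
\[
\lambda\colon C_\Pi\to\varprojlim W_N=W_\infty.
\]
Let $\Omega$ be its image. By~\eqref{eq:pairs}, $\tau_N\Omega=W_N$ for all $N\geqslant3$.

Next we show that, for any $p\in K_N$,
\begin{equation}\label{eq:small}
\text{a $\sim_p$-class of $W_N$ consisting of one or two words is also a $\approx_p$-class.}
\end{equation}
Since $c(\emptyset)=2$, no $\approx_p$ relates $\star$ to a word. Let $U$ be a set of one or two words, and let $A$ be the set of non-trivial markers with no end in $U$. By $3$-connectedness, the classes of their join are $\{\star\}$, the singletons in $U$, and the set of remaining words. If $U=\{x\}$, then adding $p$ to $A$ leaves the number of classes unchanged just when $\{x\}$ is a class of $p$. If $U=\{x,y\}$ and neither word is alone in its class, then adding $p$ lowers the number by one if $U$ is a class of $p$, and by two otherwise. These criteria hold for both $\sim_p$ and $\approx_p$, so~\eqref{eq:small} follows from~\eqref{eq:same}.

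In particular the root, say $p_0$, is an edge of $C^N$ with ends $\epsilon$ and $0^N$. Choose a $(K_3\setminus\{p_0\})$-pair of distinct elements of $C^3$, and lift it to a $(\Pi\setminus\{p_0\})$-pair in $C_\Pi$. Its image in each $C^N$ consists of the two ends of the root. Hence $0^\infty\in\Omega$.

Finally, let $x\in\Omega$ be an infinite word which is a clique with finitely many $1$s. We show that some $0$ of $x$ can be changed to $1$ so as to give another clique in $\Omega$. Starting from $0^\infty$ and repeating, we then obtain an infinite clique of $H$.

Choose $N\geqslant3$ exceeding the positions of the $1$s of $x$. Since $\Omega$ maps onto $W_{N+1}$, it contains a word other than $x$ with the same image in $W_N$. By~\eqref{eq:pairs}, preimages of these two words in $C_\Pi$ are joined by a chain of $K_N$-pairs. So there are a null term $t$ and tuples $d,d'\in D_\Pi^r$, agreeing on $K_N$, with
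\[
\lambda[t,d]=x\neq\lambda[t,d'].
\]
The inequality holds already in some $C^{N'}$, and so persists if we make $d'$ agree with $d$ outside $K_{N'}$. Changing the remaining coordinates one at a time, and stopping when the value first changes, we may suppose that $d$ and $d'$ differ in a single colour $p\notin K_N$.

Put $y=\lambda[t,d']$. For all large $n$, the elements $\tau_nx$ and $\tau_ny$ are distinct and $\approx_p$-related. By~\eqref{eq:small}, $\tau_nx$ is then not alone in its $\sim_p$-class. So $p$ is not a marker or a fork, each of which involves only words of bounded length. It is not a cone, since its level $m$ is at least $N$ and $x$ has $0$ in position $m$. It is not the root, which lies in $K_N$. Thus $p$ is the flip of level $m$, and the word $x'$ obtained from $x$ by changing position $m$ to $1$ is a clique. By~\eqref{eq:small} again, $\tau_ny=\tau_nx'$ for all large $n$. Hence $x'=y\in\Omega$.
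\end{proof}

\subsection{Fine spectra as an analytic set}
Recall that a subset of a Polish space is \emph{analytic} if it is a projection of a Borel set. It is \emph{complete analytic} if, in addition, every analytic subset of Baire space is its preimage under a continuous map; such a set is not Borel. The standard example is the set of trees on $\N$ having an infinite branch~\cite[Theorem~27.1]{Ke}. For the upper bound on $\FS$, we must first bound the number of operations.

\begin{Prop}\label{prop:countable}
Every $f\in\FS$ is the fine spectrum of a variety with countably many operations.
\end{Prop}
\begin{proof}
Let $T$ be a clone with fine spectrum $f$. For each $n$, the assignments of operations on $\{1,\dots,n\}$ to the elements of $T$ form a compact space, in which the $T$-algebras form a finite set $\mathcal M_n$. Let $F\subseteq T$ be finite. The assignments agreeing on $F$ with no member of $\mathcal M_n$ form a closed set, and each of them violates a projection or substitution law. By compactness, finitely many laws exclude them all; these involve a finite set $F_n\subseteq T$.

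Choose a countable subclone $T'$ which distinguishes the members of each $\mathcal M_n$, and which contains every $F_n$ whenever it contains $F$. A $T'$-algebra on $\{1,\dots,n\}$ agrees on each finite subset of $T'$ with a member of $\mathcal M_n$. As $\mathcal M_n$ is finite, it is the restriction of such a member, and this member is unique. Restriction is thus a bijection commuting with the permutations of $\{1,\dots,n\}$, so $T'$ has fine spectrum $f$.
\end{proof}

\begin{Thm}\label{thm:analytic}
The set $\FS$ is complete analytic. In particular, it is not Borel.
\end{Thm}
\begin{proof}
Fix a countable signature with infinitely many symbols of each positive arity. The sets $\Sigma$ of identities in it form a Cantor space; write $f_\Sigma$ for the fine spectrum of the variety defined by $\Sigma$. We have $f_\Sigma(n)\geqslant m$ just when, for some finite subsignature, there are $m$ pairwise non-isomorphic algebras on $\{1,\dots,n\}$ each of which expands to a model of $\Sigma$. By compactness, such an algebra expands to a model of $\Sigma$ if it expands to a model of each finite subset, so this is a closed condition on $\Sigma$. Hence the pairs $(\Sigma,f)$ with $f=f_\Sigma$ form a Borel set. By Proposition~\ref{prop:countable} its projection is $\FS$, since unused symbols may be declared to be projections. So $\FS$ is analytic.

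Now identify the finite sequences of natural numbers with $\N$. To a tree on $\N$, associate the graph $H$ in which two distinct sequences are adjacent when both lie in the tree and one extends the other. This graph depends continuously on the tree, and has an infinite clique just when the tree has an infinite branch. By Proposition~\ref{prop:clique}, composing with the continuous map $H\mapsto f_H$ exhibits the trees with an infinite branch as a preimage of $\FS$.
\end{proof}

\end{document}
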